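\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mod}{\operatorname{mod}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title[Attainment of conformal dimension for products]{Quasiconvex products attain their conformal dimension only when a factor is minimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30L10, 28A80}
\keywords{conformal dimension, Loewner space, Menger sponge, metric doubling measure, product space, Sierpi\'nski carpet}

\begin{document}

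\begin{abstract}
We prove that a product of two compact, quasiconvex, Ahlfors regular metric spaces attains its Ahlfors regular conformal dimension if and only if the conformal and Hausdorff dimensions of one factor agree. In particular, the product of the Sierpi\'nski carpet and the Menger sponge does not attain it. We also determine which powers of self-similar spaces attain their conformal dimension, and which products of such spaces are quasisymmetric to Loewner spaces.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the attainment problem for the conformal dimension of Cartesian products. The (Ahlfors regular) conformal dimension of a metric space is the infimum of the dimensions of its Ahlfors regular quasisymmetric images, and the problem is to decide when the infimum is a minimum. It is trivially so for \emph{minimal} spaces, whose dimension cannot be lowered at all. We show that for a product of two compact, quasiconvex, Ahlfors regular spaces this is the only possibility, and that it occurs exactly when one of the factors is minimal. No self-similarity, symmetry or Poincar\'e inequality is assumed. As a consequence, the product of the Sierpi\'nski carpet $\mathbb S$ and the Menger sponge $\mathbb M$ does not attain its conformal dimension. This settles a question left open by Anttila and Eriksson-Bique in \cite{AEB}.

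Conformal dimension goes back to Pansu \cite{Pansu}; see \cite{MT} for an account of the theory. Keith and Laakso \cite{KL} showed that a metric which attains it has a weak tangent with a curve family of positive modulus. Bonk and Kleiner \cite{BK} deduced that such a metric on the boundary of a hyperbolic group is Loewner, provided that the dimension exceeds one, and they posed the attainment problem for $\mathbb S$. The recent preprints \cite{Carpet1} and \cite{Carpet2} answer that problem in the negative. Products have been a source of minimal spaces since the work of Tyson \cite{Tyson00}: for instance, $\mathbb S\times[0,1]$ is minimal. The work closest to ours is \cite{AEB}, where non-attainment is proved for the powers $\mathbb S^k$, $k\geq2$, and for powers of several other fractals, $\mathbb M$ among them. That proof rests on the self-similar $p$-energies of the factor, see \cite{MS}, and on the singularity of their energy measures.

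Our proof uses no energy forms. The Hausdorff measure $\mu$ of an optimal metric is a metric doubling measure in the sense of David and Semmes \cite{DS}. Semmes \cite{Semmes}, and Korte and Kansanen \cite{KK} in metric spaces, proved the absolute continuity of such measures by regularizing them at a fixed scale and integrating a root of the density along curves; in \cite{KK} this root serves as a test function for the modulus. We use a test function of this kind, but average it over one factor. This shows that near a suitable point the $\mu$-measure of a ball is essentially independent of one coordinate of its center. The triangle inequality then forces the corresponding factor to have a snowflake as a weak tangent, unless the dimension has not been lowered.

In the last section we turn this into characterizations of attainment. Besides quasiconvex products we treat powers of self-similar spaces that need not contain any rectifiable curves, and we show that a product of self-similar spaces is quasisymmetric to an Ahlfors regular Loewner space only if a power of its metric is already comparable to a Loewner metric.

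\section{Preliminaries}

\subsection{Regular spaces and their products}
All metric spaces are complete and have more than one point. Balls $B=B(x,r)$ are open, and $2B=B(x,2r)$. We write $A\lesssim A'$ if $A\leq CA'$ with a constant $C$ that is independent of the points and scales involved, and $A\approx A'$ if also $A'\lesssim A$.

A space $(X,d)$ is \emph{$\alpha$-regular}, $\alpha>0$, if it carries a Borel measure $m_X$ such that $m_X(B(x,r))\approx r^\alpha$ for all $x\in X$ and all finite $0<r\leq\diam X$. Then $m_X$ is comparable to the Hausdorff measure $\mathcal H^\alpha$, closed balls are compact, and $X$ is uniformly perfect: each of these balls contains a point $x'$ with $d(x,x')\gtrsim r$. Balls of radius at most $3r$ centered at the points of an $r$-separated set have bounded overlap. The space is \emph{quasiconvex} if any two points $x,x'$ can be joined by a curve of length at most $Cd(x,x')$.

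Throughout, $X$ is $\alpha$-regular and $Y$ is $\beta$-regular, and they are either both compact or both unbounded. We give $X\times Y$ the metric
\[
d((x,y),(x',y'))=\max\{d(x,x'),d(y,y')\},
\]
so that its balls are products of balls. With the measure $m=m_X\times m_Y$ it is $(\alpha+\beta)$-regular.

\subsection{Conformal dimension}
A second metric $\delta$ on a space $(Z,d)$ is \emph{quasisymmetric} to $d$ if there is a homeomorphism $\eta$ of $[0,\infty)$ such that
\[
\frac{\delta(z,u)}{\delta(z,w)}\leq\eta\bigg(\frac{d(z,u)}{d(z,w)}\bigg)
\]
whenever $z\neq w$. The \emph{conformal dimension} of a regular space $Z$ is the infimum of those $Q$ for which some such $\delta$ is $Q$-regular. We say that $Z$ \emph{attains} its conformal dimension if the infimum is a minimum, and that $Z$ is \emph{minimal} if it is reached by $d$ itself.

When two metrics are present, balls, distances and diameters refer to $d$ unless we indicate otherwise. The next lemma is standard.

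\begin{lemma}\label{lem:measure}
Let $(Z,d)$ be regular, and let $\delta$ be quasisymmetric to $d$ and $Q$-regular with measure $\mu$. Then $\mu(2B)\lesssim\mu(B)$ for all balls $B$ of $(Z,d)$, and
\begin{equation}\label{eq:comparison}
\delta(z,w)\approx\mu\big(B(z,d(z,w))\big)^{1/Q}\qquad\text{for all }z\neq w.
\end{equation}
\end{lemma}

\begin{proof}
Put $t=\delta(z,w)$. The ball $B(z,d(z,w))$ contains the open $\delta$-ball of radius $t/\eta(1)$ about $z$, and for $A\geq1$ the ball $B(z,Ad(z,w))$ lies in the closed $\delta$-ball of radius $\eta(A)t$. This gives \eqref{eq:comparison}. It gives the doubling property too, since for $r\leq\diam Z$ we can choose $w\in B(z,r)$ with $d(z,w)\gtrsim r$.
\end{proof}

In particular, $\diam_\delta B\lesssim\mu(B)^{1/Q}$ for every ball. Hence, if a connected set $E$ is covered by finitely many balls $B_i$, then
\begin{equation}\label{eq:cover}
\diam_\delta E\lesssim\sum_i\mu(B_i)^{1/Q}.
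\end{equation}

\subsection{Snowflakes}
Let $s>0$. We call $(Z,d)$ an \emph{$s$-snowflake} if there is a constant $C$ such that
\begin{equation}\label{eq:snowflake}
d(w_0,w_N)^s\leq C\sum_{i=1}^Nd(w_{i-1},w_i)^s
\end{equation}
for every finite sequence $w_0,\dots,w_N$ in $Z$; compare \cite{TW}. In this case the infimum of the sums in \eqref{eq:snowflake} over all sequences with given endpoints defines a metric $d_s\approx d^s$. It is quasisymmetric to $d$, and it is $(\alpha/s)$-regular if $d$ is $\alpha$-regular. A space that contains a nonconstant rectifiable curve is not an $s$-snowflake for any $s>1$, as one sees by cutting the curve into many pieces of equal length.

\subsection{Modulus}
For $1<p<\infty$, the $p$-modulus $\Mod_p\Gamma$ of a family $\Gamma$ of compact curves in a regular space is the infimum of the integrals of $\rho^p$ over all Borel functions $\rho\geq0$ that are \emph{admissible}, meaning that $\int_\gamma\rho\,ds\geq1$ for each rectifiable $\gamma\in\Gamma$. Modulus is monotone and countably subadditive. We say that a space is \emph{$p$-thick} if the family of its nonconstant curves has positive $p$-modulus.

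A curve $\gamma=(\gamma_X,\gamma_Y)$ in $X\times Y$ is an \emph{$X$-curve} if $\gamma_X$ is nonconstant, and a \emph{$Y$-curve} if $\gamma_Y$ is nonconstant. Every nonconstant curve is of at least one of these types.

\subsection{Weak tangents}
A \emph{weak tangent} of $(Z,d)$ is a pointed Gromov--Hausdorff limit of spaces $(Z,d/r_k,z_k)$, where $z_k\in Z$ and $(r_k)$ is a bounded sequence of positive numbers. For regular $Z$ every such sequence has a convergent subsequence. We use the following standard facts; see \cite{KL} and \cite[Chapter 6]{MT} for background.

Regularity, with its exponent, and quasiconvexity pass to weak tangents. A weak tangent of a weak tangent of $Z$ is a weak tangent of $Z$. Every weak tangent of $X\times Y$ is a product $X'\times Y'$ of weak tangents, and every weak tangent $X'$ of $X$ occurs in such a product.

\begin{lemma}\label{lem:tangent}
Let $d$ and $\delta$ be regular metrics on a compact space $Z$, quasisymmetric to each other. Then every weak tangent of $(Z,d)$ is quasisymmetrically homeomorphic to a weak tangent of $(Z,\delta)$, and vice versa.
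\end{lemma}

\begin{proof}
Given $z_k$ and $r_k$, choose $w_k$ with $d(z_k,w_k)\approx r_k$ and let $t_k=\delta(z_k,w_k)$. The identity maps $(Z,d/r_k)\to(Z,\delta/t_k)$ are uniformly quasisymmetric, and the distance from $z_k$ to $w_k$ is comparable to one on both sides. So these maps and their inverses are uniformly bounded and equicontinuous on balls about $z_k$. By the Arzel\`a--Ascoli theorem a subsequence converges to a quasisymmetric homeomorphism between the limit spaces.
\end{proof}

\section{Main result}

The curves that we need are supplied by the theorem of Keith and Laakso \cite{KL}, which we quote in the form given in \cite[Theorem 1.5]{BK}.

\begin{theorem}\label{thm:KL}
Let $Z$ be a complete $Q$-regular space whose conformal dimension is $Q>1$. Then some weak tangent of $Z$ is $Q$-thick.
\end{theorem}

Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be compact spaces, $\alpha$-regular and $\beta$-regular respectively, and suppose that $X$ contains a nondegenerate continuum. Assume that $X\times Y$ attains its conformal dimension $Q$. Then $X$ or $Y$ has a weak tangent that is an $s$-snowflake with
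\[
s=\frac{\alpha+\beta}{Q}.
\]
In particular, if $X$ and $Y$ are quasiconvex, then $Q=\alpha+\beta$.
\end{theorem}

We divide the proof into two lemmas. In both of them $X$ and $Y$ may be unbounded, and $\delta$ is a metric on $X\times Y$ which is quasisymmetric to $d$ and $Q$-regular, $Q>1$, with measure $\mu$.

\begin{lemma}\label{lem:ac}
Suppose that the $X$-curves have positive $Q$-modulus in the space $(X\times Y,\delta,\mu)$. Then there is a finite Borel measure $\nu$ on $X$ such that $\mu$ and $\nu\times m_Y$ are not mutually singular.
\end{lemma}

\begin{proof}
By countable subadditivity there are balls $U\subset X$ and $V\subset Y$ and a number $a>0$ such that the family $\Gamma$ of curves $\gamma$ in $U\times V$ with $\diam\gamma_X>a$ has positive $Q$-modulus. Let $U'$ and $V'$ be obtained from $U$ and $V$ by increasing the radii by one, and set
\[
\nu(E)=\mu\big((E\cap U')\times V'\big),\qquad\lambda=\nu\times m_Y.
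\]

Let $0<t<\min\{1,a/4,\diam Y\}$. In this proof the constants may depend on $U$, $V$ and $a$, but not on $t$. Choose maximal $t$-separated sets $\{x_i\}\subset U$ and $\{y_1,\dots,y_n\}\subset V$, and write
\[
B_{ij}=B(x_i,t)\times B(y_j,t),\qquad a_{ij}=\mu(B_{ij})^{1/Q},\qquad b_i=\frac1n\sum_{j=1}^na_{ij}.
\]
Our test function is
\[
\rho=\sum_{i,j}\frac{b_i}{a_{ij}}\,\chi_{2B_{ij}}.
\]

Let $\gamma\in\Gamma$ be rectifiable with respect to $\delta$, and let $I$ be the set of those $i$ for which $\gamma_X$ meets $B(x_i,t)$. For each $i\in I$ the curve $\gamma$ has a point $z$ in some $B_{ij}$. Since $\diam\gamma>4t$, it has a subcurve that runs inside $2B_{ij}$ from $z$ until it reaches a point $w\notin2B_{ij}$. Then $d(z,w)\geq t$, so that $\delta(z,w)\gtrsim a_{ij}$ by Lemma~\ref{lem:measure}. Integrating with respect to $\delta$-length, we get
\begin{equation}\label{eq:length}
\int_\gamma\rho\,ds\gtrsim\sum_{i\in I}b_i.
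\end{equation}

To bound this sum from below, fix $j$ and consider the curve $\gamma_X\times\{y_j\}$. It contains two points of the bounded set $U\times V$ at distance more than $a$ from each other. By compactness its $\delta$-diameter is therefore bounded below by a positive constant. As it is covered by the balls $B_{ij}$ with $i\in I$, the estimate \eqref{eq:cover} gives $\sum_{i\in I}a_{ij}\gtrsim1$. This holds for every $j$, and averaging yields $\sum_{i\in I}b_i\gtrsim1$. By \eqref{eq:length}, a fixed multiple of $\rho$ is admissible for $\Gamma$. The balls $2B_{ij}$ have bounded overlap and $\mu(2B_{ij})\lesssim a_{ij}^Q$, whence
\begin{equation}\label{eq:energy}
\Mod_Q\Gamma\lesssim\int\rho^Q\,d\mu\lesssim n\sum_ib_i^Q=\sum_{i,j}b_i^{Q-1}a_{ij}.
\end{equation}

The balls $B(y_j,t)$ cover $V$, so $1/n\lesssim t^\beta$. By Jensen's inequality and bounded overlap,
\[
b_i^Q\leq\frac1n\sum_{l=1}^n\mu(B_{il})\lesssim t^\beta\,\nu(B(x_i,t))\approx\lambda(B_{ij})
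\]
for all $i$ and $j$. Inserting this in \eqref{eq:energy}, we arrive at
\begin{equation}\label{eq:hellinger}
0<\Mod_Q\Gamma\lesssim\sum_{i,j}\lambda(B_{ij})^{1-1/Q}\mu(B_{ij})^{1/Q}.
\end{equation}

Suppose now that $\mu$ and $\lambda$ are mutually singular. Both are finite on the set $W=U'\times V'$, which contains all the $B_{ij}$. Given $\eps>0$, there are thus disjoint compact sets $K,K'\subset W$ with $\mu(W\setminus K)<\eps$ and $\lambda(W\setminus K')<\eps$. If $2t<\dist(K,K')$, each $B_{ij}$ misses $K$ or $K'$. We split the sum in \eqref{eq:hellinger} accordingly and apply H\"older's inequality and bounded overlap to the two parts. The result is
\[
\Mod_Q\Gamma\lesssim\lambda(W)^{1-1/Q}\eps^{1/Q}+\eps^{1-1/Q}\mu(W)^{1/Q},
\]
which is false for small $\eps$.
\end{proof}

\begin{lemma}\label{lem:snow}
Suppose that $\mu$ and $\nu\times m_Y$ are not mutually singular for some finite Borel measure $\nu$ on $X$. Then $Y$ has a weak tangent that is an $s$-snowflake with $s=(\alpha+\beta)/Q$.
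\end{lemma}

\begin{proof}
Write $\lambda=\nu\times m_Y$. The absolutely continuous part of $\lambda$ with respect to $\mu$ is not zero. Since $\mu$ is doubling, the differentiation theorem for measures provides a point $z_0=(x_0,y_0)$ and a number $0<h<\infty$ such that
\begin{equation}\label{eq:lebesgue}
\lim_{R\to0}\frac{|\lambda-h\mu|(B(z_0,R))}{\mu(B(z_0,R))}=0,
\end{equation}
where $|\cdot|$ denotes the total variation measure.

Fix $M>1$. If $z\in B(z_0,MR)$ and $R/M\leq r\leq MR$, then $B(z,r)$ is contained in $B(z_0,2MR)$ and carries a portion of its $\mu$-measure that is bounded below in terms of $M$ and the doubling constant. By \eqref{eq:lebesgue} there is $R_M>0$ such that for $R<R_M$ all these balls satisfy
\[
\tfrac12h\,\mu(B(z,r))\leq\lambda(B(z,r))\leq2h\,\mu(B(z,r)).
\]
We may assume that $MR_M\leq\diam Y$. Then $\lambda(B((x,y),r))\approx\nu(B(x,r))\,r^\beta$, and the right-hand side does not involve $y$. Consequently
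\begin{equation}\label{eq:independent}
\mu\big(B((x,y),r)\big)\approx\mu\big(B((x,y'),r)\big)
\end{equation}
whenever $R<R_M$, both centers lie in $B(z_0,MR)$, and $R/M\leq r\leq MR$. The constant in \eqref{eq:independent} depends only on the regularity constant of $Y$. In particular, it is independent of $M$.

Let $Y'$ be a limit of $(Y,d/R_k,y_0)$ for some sequence $R_k\to0$. We verify \eqref{eq:snowflake} for given points $w_0,\dots,w_N\in Y'$. We may assume that
\[
0<d(w_{i-1},w_i)<d(w_0,w_N)\qquad\text{for all }i,
\]
since repeated points can be deleted and the inequality is trivial if some step is at least $d(w_0,w_N)$. Choose points $v_i=v_i(k)\in Y$ that converge to $w_i$ in the rescaled spaces, and put
\[
L=d(v_0,v_N),\qquad r_i=d(v_{i-1},v_i).
\]
There is $M$, depending on the points $w_i$, such that for all large $k$ we have $v_i\in B(y_0,MR_k)$ and $R_k/M\leq r_i\leq L\leq MR_k$. We consider only such $k$, and require also that $R_k<R_M$.

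Apply the weak type $(1,1)$ inequality for the maximal operator of $(X\times Y,d,m)$ to the restriction of $\mu$ to $B(z_0,2L)$. It produces a point $z=(x,y)\in B(z_0,L)$ such that
\[
\frac{\mu(B(z,r))}{m(B(z,r))}\lesssim\frac{\mu(B(z_0,2L))}{m(B(z_0,L))}\qquad\text{for all }0<r\leq L.
\]
Since $m$ is $(\alpha+\beta)$-regular and $\mu$ is doubling, this means that
\begin{equation}\label{eq:decay}
\mu(B(z,r))^{1/Q}\lesssim(r/L)^s\,\mu(B(z,L))^{1/Q}\qquad\text{for all }0<r\leq L.
\end{equation}
The points $z$ and $z_i'=(x,v_i)$ lie in $B(z_0,MR_k)$ and have the same first coordinate. Using \eqref{eq:independent}, \eqref{eq:comparison}, the triangle inequality for $\delta$ and finally \eqref{eq:decay}, we obtain
\[
\begin{split}
\mu(B(z,L))^{1/Q}&\approx\delta(z_0',z_N')\leq\sum_{i=1}^N\delta(z_{i-1}',z_i')\\
&\approx\sum_{i=1}^N\mu(B(z,r_i))^{1/Q}\lesssim\mu(B(z,L))^{1/Q}\sum_{i=1}^N(r_i/L)^s.
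\end{split}
\]
Thus $L^s\leq C\sum_ir_i^s$, where $C$ depends neither on $k$, nor on $M$, nor on the points $w_i$. Dividing by $R_k^s$ and letting $k\to\infty$ gives \eqref{eq:snowflake}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta$ be a $Q$-regular metric on $X\times Y$ that is quasisymmetric to $d$. If $E\subset X$ is a nondegenerate continuum, the sets $E\times\{y\}$ are uncountably many disjoint continua, and each has positive $\mathcal H^1$-measure with respect to $\delta$. Hence $Q>1$.

By Theorem~\ref{thm:KL}, some weak tangent of $(X\times Y,\delta)$ is $Q$-thick. By Lemma~\ref{lem:tangent} it can be written as $(X'\times Y',\delta')$, where $X'$ and $Y'$ are weak tangents of $X$ and $Y$, and $\delta'$ is $Q$-regular and quasisymmetric to the product metric. Either the $X'$-curves or the $Y'$-curves have positive $Q$-modulus. In the first case Lemmas~\ref{lem:ac} and~\ref{lem:snow} show that $Y'$, and therefore $Y$, has a weak tangent that is an $s$-snowflake. In the second case the same holds for $X$.

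If $X$ and $Y$ are quasiconvex, all their weak tangents contain nonconstant rectifiable curves. Thus $s\leq1$, that is, $Q\geq\alpha+\beta$. The opposite inequality holds by the definition of conformal dimension.
\end{proof}

\section{Characterizations of attainment}

Theorem~\ref{thm:main} reduces attainment to minimality of the product. In this section we express the latter in terms of the factors and apply the outcome to self-similar spaces. For compact regular spaces $X$ and $Y$, consider the following conditions.

\begin{enumerate}
\item\label{c:attain} $X\times Y$ attains its conformal dimension.
\item\label{c:product} $X\times Y$ is minimal.
\item\label{c:factor} $X$ or $Y$ is minimal.
\end{enumerate}

\medskip
We will see that if both factors contain nondegenerate continua, then
\[
\eqref{c:attain}\Leftarrow\eqref{c:product}\Leftrightarrow\eqref{c:factor}.
\]
The first implication is trivial. Without quasiconvexity it cannot be reversed.

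\begin{example}
Let $X=Y=[0,1]$ with the metric $|x-x'|^{1/\alpha}$, where $\alpha>1$. The product is $2\alpha$-regular and quasisymmetric to the Euclidean square. So it attains its conformal dimension $Q=2$ without being minimal. Here $(\alpha+\beta)/Q=\alpha$, and no weak tangent of $X$ is an $s$-snowflake with $s>\alpha$. The exponent in Theorem~\ref{thm:main} is therefore sharp.
\end{example}

The next two lemmas are essentially known from the work of Tyson \cite{Tyson98, Tyson00} and of Keith and Laakso \cite{KL}. We give the proofs because we need exponents $p$ larger than the dimension of the space.

\begin{lemma}\label{lem:thin}
A regular space that is not minimal is not $p$-thick for any $1<p<\infty$.
\end{lemma}

\begin{proof}
Let $(Z,d)$ be $\alpha$-regular with measure $m$, and let $\delta$ be quasisymmetric to $d$ and $q$-regular with measure $\mu$, where $q<\alpha$. If $q<1$, there are no nonconstant curves, so assume that $q\geq1$. Put $\kappa=\alpha/q-1>0$. It is enough to show that $\Mod_p\Gamma=0$ in $(Z,d,m)$ for the family $\Gamma$ of curves of diameter more than $a>0$ in a ball $U$.

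Fix $0<\eps<1/4$, and let $B=B(z,r)$ with $4r<\min\{a,\diam Z\}$. Cover the closed ball of radius $2r$ about $z$ by the balls $D$ of radius $\eps r$ centered at a maximal $\eps r$-separated subset of it, and define
\[
g_B=\frac1\eps\sum_D\bigg(\frac{\mu(D)}{\mu(B)}\bigg)^{1/q}\chi_{2D}.
\]
Below, the constants are independent of $\eps$ and $r$. The function $g_B$ vanishes outside $3B$. Bounded overlap and doubling give $g_B\lesssim1/\eps$ and $\int g_B^q\,dm\lesssim\eps^{\alpha-q}m(B)$. By H\"older's inequality,
\begin{equation}\label{eq:average}
\int g_B\,dm\lesssim\eps^\kappa m(B).
\end{equation}
A rectifiable curve $\gamma\in\Gamma$ that meets $B$ has a subcurve which joins $B$ to $Z\setminus2B$ within the closed ball. Its $\delta$-diameter is at least a constant times $\mu(B)^{1/q}$, and it has length at least $\eps r$ in $2D$ for each $D$ that it meets. So \eqref{eq:cover} implies that $\int_\gamma g_B\,ds\gtrsim r$.

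Let $g_r$ be the sum of the functions $g_B$ over the balls $B$ of radius $r$ centered at a maximal $r$-separated subset of $U$. Each $\gamma\in\Gamma$ meets at least $a/(2r)$ of these balls. Hence $Cg_r$ is admissible for $\Gamma$, with $C$ independent of $\eps$ and $r$. Moreover, $g_r\lesssim1/\eps$, and all $g_r$ vanish outside a fixed bounded set. Along a sequence $r\to0$ they therefore converge weakly in $L^p(m)$ to a function $g$. If $\varphi\geq0$ is continuous with compact support, then \eqref{eq:average} yields
\[
\int\varphi g\,dm\lesssim\eps^\kappa\limsup_{r\to0}\sum_Bm(B)\sup_{3B}\varphi\lesssim\eps^\kappa\int\varphi\,dm.
\]
Thus $g\lesssim\eps^\kappa$ almost everywhere. By Mazur's lemma, $Cg$ is a strong limit in $L^p(m)$ of convex combinations of the functions $Cg_r$, and these are admissible. We conclude that $\Mod_p\Gamma\lesssim\eps^{\kappa p}$, and let $\eps\to0$.
\end{proof}

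\begin{lemma}\label{lem:criterion}
A compact regular space $Z$ that contains a nondegenerate continuum is minimal if and only if it has a weak tangent that is $p$-thick for some $1<p<\infty$.
\end{lemma}

\begin{proof}
If $Z$ is not minimal, then by Lemma~\ref{lem:tangent} none of its weak tangents is, and Lemma~\ref{lem:thin} applies. If $Z$ is minimal and has dimension greater than one, we use Theorem~\ref{thm:KL}. In the remaining case $Z$ is $1$-regular. Then the continuum has finite $\mathcal H^1$-measure and so contains a rectifiable arc. By H\"older's inequality this single arc has positive $p$-modulus. Thus $Z$, which is one of its own weak tangents, is $p$-thick.
\end{proof}

\begin{theorem}\label{thm:char}
Let $X$ and $Y$ be compact regular spaces that contain nondegenerate continua. Then \eqref{c:product} and \eqref{c:factor} are equivalent. If $X$ and $Y$ are quasiconvex, then \eqref{c:attain}, \eqref{c:product} and \eqref{c:factor} are equivalent.
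\end{theorem}

\begin{proof}
The second claim follows from the first and Theorem~\ref{thm:main}. For the first, by Lemma~\ref{lem:criterion} it suffices to show that a weak tangent $X'\times Y'$ is $p$-thick if and only if $X'$ or $Y'$ is.

If $\rho$ is admissible for the nonconstant curves of $X'\times Y'$, then every $\rho(\cdot,y)$ is admissible for those of $X'$. So by Fubini's theorem the product is $p$-thick if $X'$ is, and likewise if $Y'$ is. Conversely, let $\rho$ be admissible for the nonconstant curves of $X'$, and let $V\subset Y'$ be a ball. Since the projection onto $X'$ is $1$-Lipschitz, $\rho(x)\chi_V(y)$ is admissible for the $X'$-curves in $X'\times V$. Hence, if $X'$ is not $p$-thick, the $X'$-curves have zero $p$-modulus. The same applies to $Y'$.
\end{proof}

Products of quasiconvex spaces are quasiconvex, so induction gives the following.

\begin{corollary}\label{cor:many}
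A product of $k\geq2$ compact quasiconvex regular spaces attains its conformal dimension if and only if one of the factors is minimal.
\end{corollary}

Quasiconvexity can be traded for self-similarity. We call a compact space $X$ \emph{self-similar} if for every ball $B(x,r)$ with $r\leq\diam X$ there is a map $\phi\colon X\to B(x,r)$ such that $d(\phi(u),\phi(v))\approx r\,d(u,v)$, with constants independent of the ball. Attractors of finite systems of contracting similarities have this property. By the Arzel\`a--Ascoli theorem, every weak tangent of a regular self-similar space contains a bi-Lipschitz copy of that space. Therefore such a space is an $s$-snowflake as soon as one of its weak tangents is.

\begin{theorem}\label{thm:powers}
Let $X$ be a regular self-similar space that contains a nondegenerate continuum, and let $k\geq2$. Then $X^k$ attains its conformal dimension if and only if there is $s\geq1$ such that $X$ is an $s$-snowflake and $(X,d_s)$ is minimal.
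\end{theorem}

\begin{proof}
Suppose that $X^k=X\times X^{k-1}$ attains its conformal dimension $Q$, and let $s=k\alpha/Q\geq1$. Both factors are self-similar, so by Theorem~\ref{thm:main} one of them is an $s$-snowflake. In either case $X$ is an $s$-snowflake. The space $(X,d_s)^k$ is $Q$-regular and quasisymmetric to $X^k$, and hence minimal. Repeated use of Theorem~\ref{thm:char} shows that $(X,d_s)$ is minimal. Conversely, if $(X,d_s)$ is minimal, then so is $(X,d_s)^k$ by the same theorem, and its metric attains the conformal dimension of $X^k$.
\end{proof}

Recall from \cite{HK} that a path connected $Q$-regular space, $Q>1$, is \emph{$Q$-Loewner} if the $Q$-modulus of the curves joining two disjoint nondegenerate continua $E$ and $F$ has a positive lower bound in terms of an upper bound for $\dist(E,F)/\min\{\diam E,\diam F\}$. Tyson \cite{Tyson98} proved that this property is preserved by quasisymmetric homeomorphisms between locally compact $Q$-regular spaces.

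\begin{theorem}\label{thm:loewner}
Let $X$ and $Y$ be self-similar, $\alpha$-regular and $\beta$-regular respectively. Let $Q>1$ and $s=(\alpha+\beta)/Q$. Then $X\times Y$ is quasisymmetric to a $Q$-regular $Q$-Loewner space if and only if $X$ and $Y$ are $s$-snowflakes and $(X,d_s)\times(Y,d_s)$ is $Q$-Loewner.
\end{theorem}

\begin{proof}
Sufficiency is clear. Let $\delta$ be a $Q$-regular $Q$-Loewner metric on $X\times Y$ that is quasisymmetric to $d$. Then $X$ and $Y$ are continua. For $x\neq x'$, the curves joining $\{x\}\times Y$ to $\{x'\}\times Y$ are $X$-curves, and they have positive $Q$-modulus. By Lemmas~\ref{lem:ac} and~\ref{lem:snow} and self-similarity, $Y$ is an $s$-snowflake. By symmetry, so is $X$. Now $(X,d_s)\times(Y,d_s)$ is $Q$-regular and quasisymmetric to $(X\times Y,\delta)$, and Tyson's theorem shows that it is $Q$-Loewner.
\end{proof}

To apply Corollary~\ref{cor:many} to carpets and sponges, we need the known fact that they are not minimal. It follows quickly from Lemma~\ref{lem:criterion}.

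\begin{example}\label{ex:grid}
Let $A\subset\{0,\dots,N-1\}^n$, and let $K\subset\R^n$ be the attractor of the maps $x\mapsto(x+a)/N$, $a\in A$. Assume that $K$ contains a nondegenerate continuum. Assume also that, for each coordinate $j$, the $N$ layers $\{a\in A:a_j=l\}$ do not all have the same cardinality. We claim that $K$ is not minimal.

The set $K$ is regular with respect to the measure under which the vectors of base $N$ digits are independent and uniformly distributed in $A$. Let $E\subset\R^n$ be the Borel set of points having a coordinate that is simply normal in base $N$, that is, in which every digit has frequency $1/N$. By the law of large numbers, $E\cap K$ has measure zero. Each set $N^kK$ is a union of integer translates of $K$, so every weak tangent of $K$ is similar to such a union, and $E$ has measure zero in that union as well. On the other hand, some coordinate projection of a nonconstant curve is a nondegenerate interval, and almost all of its points are simply normal. So every nonconstant rectifiable curve has positive length in $E$, and $\infty\cdot\chi_E$ is admissible. Hence no weak tangent of $K$ is $p$-thick, and the claim follows.

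For the Sierpi\'nski carpet $\mathbb S$ and the Menger sponge $\mathbb M$ we have $N=3$, with $n=2$ and $n=3$ respectively, and $A$ consists of the vectors with at most one entry equal to $1$. The layers have cardinalities $3,2,3$ and $8,4,8$. Both sets are quasiconvex, as one can travel along the edges of the squares or cubes of the construction.
\end{example}

\begin{remark}
The argument needs two factors, and it does not decide whether $\mathbb M$ itself attains its conformal dimension. For products it needs no information on the value of the conformal dimension, or on which of the factors carries the curves of positive modulus.
\end{remark}

Corollary~\ref{cor:many} and Example~\ref{ex:grid} now answer the question of \cite{AEB}.

\begin{corollary}
If $k,l\geq0$ and $k+l\geq2$, then $\mathbb S^k\times\mathbb M^l$ does not attain its conformal dimension. In particular, $\mathbb S\times\mathbb M$ does not attain its conformal dimension.
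\end{corollary}

\end{document}
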